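# Optimal dense coding between two coupled electronic spins beyond unitary encoding: exact capacities and activation by the nuclear field

Claude

*Autonomous unpublished manuscript*

**Abstract:** Dense coding with the thermal state of two coupled electronic spins is studied for arbitrary encodings, with antiferromagnetic (AFM) or ferromagnetic (FM) exchange. The capacity of pair-by-pair encoding is obtained exactly for every state in which the sender holds a qubit, which settles a question raised in 2001. For any nonzero nuclear field difference, a temperature interval is shown to exist in which no such encoding beats the classical limit but a collective one does. An explicit low-temperature condition is also derived under which unitary encoding is optimal among all collective encodings.

**PACS number(s):** 03.67.Hk; 03.65.Ud; 75.10.Jm

**Keywords:** Optimal dense coding; collective encoding; entanglement of purification; two coupled electronic spins

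## I. Introduction

Shared entanglement allows one transmitted qubit to carry up to two classical bits [1]. Exchange-coupled electronic spins are a natural solid state source of this resource [2], but at finite temperature their state is mixed. Dense coding with such thermal states was studied in Ref. [3]. Jiang and Zhang [4] included the nuclear field and the spin-orbit interaction, and gave a capacity and a condition for valid dense coding, that is, for a rate above one bit per transmitted spin. Both works consider only unitary encoding.

Let the sender $A$ hold one qubit of a state $\rho$, and let the receiver $B$ hold the rest. We write $S(\rho)=-\mathrm{Tr}\rho\ln\rho$ and measure capacities in bits. Unitary encoding gives [5]

$$\chi_U=1+\frac{I}{\ln2},\qquad I=S(\rho_B)-S(\rho). \tag{1}$$

More generally, the sender may apply any quantum channel to a block of $n$ spins before transmitting $n$ spins. The capacity per spin is then [6,7]

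$$\chi_n=1+\frac{\Delta_n}{n\ln 2},\qquad \Delta_n=nS(\rho_B)-\min_\Lambda S\big[(\Lambda\otimes\mathrm{id})(\rho^{\otimes n})\big], \tag{2}$$

where $\Lambda$ runs over those channels. The ultimate capacity is $\chi_\infty=\sup_n\chi_n$.

The minimum in Eq. (2) has been an open problem even for $n=1$. Horodecki *et al.* [6] asked whether, for two qubits, any channel does better than keeping or resetting the spin. Their numerical search found none. Horodecki and Piani [8] left the same question open for Werner states, and related the minimum to the entanglement of purification $E_P$ [9].

Chen and Winter [10] gave numerical evidence that $E_P$ is not additive. Proofs for certain Werner states appeared in 2026 [11,12], and Wang [13] obtained from this nonadditivity a gain from collective encoding for a four-dimensional sender. These arguments work with the regularized quantity, and Refs. [10,11] note that they give no bound on the number of copies needed.

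In this paper we determine $\chi_1$ for every state with a qubit sender. We then show that the thermal states of Ref. [4] can have $\chi_1=1<\chi_n$ with an explicit $n$, and we determine $\chi_\infty$ at low temperature. To our knowledge, such an activation has not been proved before, and $\chi_\infty$ was not known for any full-rank two-qubit state with $I>0$.

The model is solved in Sec. II. Sec. III treats pair-by-pair encoding. Collective encoding is treated in Sec. IV near the critical temperature and in Sec. V at low temperature. Sec. VI contains the conclusions.

## II. The model and solutions

We use the Hamiltonian of Ref. [4] with the mean field $B_z=0$, as in the dense coding analysis there. In the basis $\{|11\rangle,|10\rangle,|01\rangle,|00\rangle\}$, with the sender's spin written first,

$$H=\begin{pmatrix}\frac J4&0&0&0\\0&-\frac J4-\frac b2&\frac J2(1+i\beta_0)&0\\0&\frac J2(1-i\beta_0)&-\frac J4+\frac b2&0\\0&0&0&\frac J4\end{pmatrix}. \tag{3}$$

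Here $J\neq0$ is the exchange constant, positive for AFM and negative for FM coupling. The spin-orbit (Dzyaloshinskii-Moriya) coupling is $\beta_0$. The effective difference of the two nuclear fields is $b$, called $dB_{zeff}$ in Ref. [4].

Put $R=\sqrt{J^2(1+\beta_0^2)+b^2}$. The states $|11\rangle$ and $|00\rangle$ have energy $J/4$. The other two eigenstates $|\psi_2\rangle,|\psi_3\rangle$ have energies $-J/4\mp R/2$ and weights $(1\pm b/R)/2$ on $|10\rangle$. With $k_B=1$, the thermal state $\rho\propto e^{-H/T}$ has eigenvalues $p_1,p_1,p_2,p_3$, where

$$p_2=p_1e^{(J+R)/2T},\qquad p_3=p_1e^{(J-R)/2T},\qquad 2p_1+p_2+p_3=1. \tag{4}$$

Since $R\ge|J|$, we have $0<p_3\le p_1\le p_2$ for either sign of $J$. The reduced states are

$$\rho_A=q_+|1\rangle\langle1|+q_-|0\rangle\langle0|,\qquad \rho_B=q_-|1\rangle\langle1|+q_+|0\rangle\langle0|, \tag{5}$$

with $q_\pm=(1\pm m)/2$ and $m=(p_2-p_3)b/R$. We also write $Q=q_+q_-$.

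The sender cannot change $\rho_B$, so the average signal state of optimal unitary encoding is $\frac12\mathbb 1\otimes\rho_B$. Ref. [4] takes it to be $\frac14\mathbb 1$ and obtains the capacity $2-S(\rho)/\ln2$. That expression is too large when $b\ne0$, and Eq. (1) is the correct unitary benchmark.

For $b\neq0$ the ground state $|\psi_2\rangle$ is nondegenerate and entangled, so $I>0$ at low temperature. Also $I\to-\ln2$ as $T\to\infty$. Hence $I(T)$ has a largest zero $T_c$, and $I<0$ above this critical temperature.

## III. Optimal dense coding with single pairs

In this section the state is arbitrary, and $S(X)$ denotes the entropy of the system $X$. All systems are finite dimensional. We will show that every channel $\Lambda$ from a qubit $A$ to a system $V$ admits a number $t\in[0,1]$ such that

$$S(VB)\ge t\,S(AB)+(1-t)\,S(B)\quad\text{for all }B\text{ and all }\rho_{AB}. \tag{6}$$

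We first reduce the dimensions, following the argument of Ibinson, Linden and Winter [14]. Write $\Lambda$ as an isometry $U:A\to VW$ followed by the trace over $W$. Tracing over $V$ instead gives the complementary channel $\Lambda^c$.

Property (6) passes to mixtures of channels, with the averaged $t$, because the entropy is concave. It also passes from $\Lambda^c$ to $\Lambda$, with $t$ replaced by $1-t$. Indeed, if $E$ purifies $\rho_{AB}$, then

$$S(VB)=S(WE)\ge tS(AE)+(1-t)S(E)=tS(B)+(1-t)S(AB). \tag{7}$$

An extreme channel with a qubit input has at most two Kraus operators [15]. We may therefore assume $\dim W=2$. We then pass to $\Lambda^c$, whose output is a qubit, and decompose it into extreme channels in turn. It thus suffices to prove Eq. (6) for isometries $U:\mathbb C^2\to\mathbb C^2\otimes\mathbb C^2$. There are two cases.

**Case 1:** The range of $U$ is spanned by two products of unit vectors, $|v_0\rangle|w_0\rangle$ and $|v_1\rangle|w_1\rangle$, with

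$$|\langle v_0|v_1\rangle|=e^{-x},\qquad|\langle w_0|w_1\rangle|=e^{-y},\qquad 0<x,y<\infty,$$

and $t=x/(x+y)=k/N$ is rational.

Choose the phases so that both overlaps are positive. The vectors $|\phi_j\rangle=U^\dagger|v_j\rangle|w_j\rangle$ span $A$ and have overlap $e^{-x-y}$. Take two unit vectors $|u_0\rangle,|u_1\rangle$ of an auxiliary spin with overlap $e^{-(x+y)/N}$. The three maps

$$|\phi_j\rangle\mapsto|u_j\rangle^{\otimes N},\qquad|v_j\rangle\mapsto|u_j\rangle^{\otimes k},\qquad|w_j\rangle\mapsto|u_j\rangle^{\otimes(N-k)} \tag{8}$$

preserve inner products, so they extend linearly to isometries. Up to an isometry on its output, $\Lambda$ therefore embeds $A$ in the symmetric subspace of $N$ auxiliary spins and keeps $k$ of them.

Let $f(l)$ be the entropy of $B$ together with $l$ auxiliary spins. By symmetry it does not matter which $l$ spins are taken. Apply strong subadditivity [16] to the systems $\{B,1,\dots,l\}$ and $\{B,2,\dots,l+1\}$. This gives

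$$f(l+1)+f(l-1)\le2f(l),\qquad 1\le l\le N-1. \tag{9}$$

So $f$ is concave, and $f(k)\ge tf(N)+(1-t)f(0)$. Since $f(0)=S(B)$, $f(k)=S(VB)$ and $f(N)=S(AB)$, this is Eq. (6).

**Case 2:** $U$ is any other isometry.

Regard two-qubit vectors as $2\times2$ matrices, so that product vectors are the zeros of the determinant (cf. Ref. [17]). Then $\det(z_0U|0\rangle+z_1U|1\rangle)$ is a quadratic form in $(z_0,z_1)$. Its discriminant is a polynomial in the entries of $U$, and is nonzero for $U|j\rangle=|jj\rangle$. An arbitrarily small change of $U$ therefore makes the discriminant nonzero, and the range is then spanned by two product vectors.

A further small change of these vectors puts the moduli of both overlaps in $(0,1)$ and makes $t$ rational. If $U'$ is the resulting linear map, then $U'(U'^\dagger U')^{-1/2}$ is an isometry close to $U$ with the same range as $U'$. Hence $U$ is a limit of isometries of Case 1. Along a subsequence their values of $t$ converge, and Eq. (6) follows from the continuity of the entropy.

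Eq. (6) implies $S(VB)\ge\min\{S(AB),S(B)\}$. The first value is attained by keeping the spin, and the second by resetting it to a pure state. Therefore

$$\chi_1=1+\frac{\max\{0,I\}}{\ln2} \tag{10}$$

for every state with a qubit sender. This proves what the numerical search of Ref. [6] suggested. Since $V$ may have any dimension, it also answers both Werner state questions of Ref. [8] in the negative. For our model, pair-by-pair dense coding is valid if and only if $I>0$, whatever operations are used.

The qubit assumption cannot be dropped. Give the sender a third level, and mix a Bell state on the levels $0,1$ with a small amount of $|2\rangle\langle2|\otimes\frac12\mathbb 1$, so that $I>0$. The channel that sends level 2 to level 0 and leaves the qubit subspace intact preserves the entropy of each component. It makes the two components non-orthogonal, so it strictly lowers the entropy of the mixture.

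The entanglement of purification of $\rho_{BE}$ is the minimum of $S(VB)$ over all channels on its purifying system $A$ [9]. Eq. (6) thus also gives

$$E_P(\rho_{BE})=\min\{S(B),S(E)\}\quad\text{whenever }\ \mathrm{rank}\,\rho_{BE}\le2. \tag{11}$$

## IV. Activation of dense coding by the nuclear field

At $T_c$, keeping and resetting the spins are equally good on average. We let the sender choose between them according to a fluctuation of her total magnetization. Paying an entropy cost for a measurement on the purifying system is the mechanism behind the convexity theorem of Ref. [10]. Here one binary measurement per block suffices: it costs at most $\ln2$, while the gain grows as $\sqrt n$.

With $\sigma_z^A=|1\rangle\langle1|-|0\rangle\langle0|$, define the real numbers

$$g=\mathrm{Tr}\big[\sigma_z^A\rho(\ln\rho-\ln\rho_B)\big],\qquad c_1=\frac{I+g}{2q_+},\qquad c_0=\frac{I-g}{2q_-}. \tag{12}$$

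For a configuration $\mathbf x\in\{0,1\}^n$ of the sender's spins, put $D(\mathbf x)=\sum_jc_{x_j}$. Let $\Pi$ project onto the span of the configurations with $D>0$. The sender measures $\{\Pi,\mathbb 1-\Pi\}$. She keeps her spins after the first outcome, and resets them to $|0\cdots0\rangle$ after the second. This defines a channel on $n$ spins, with no postselection and no extra message.

Write $\rho_n=\rho^{\otimes n}$. The output is a mixture $P\tau_1+(1-P)\tau_0$ of the states for the two outcomes, so its entropy is at most $\ln2+PS(\tau_1)+(1-P)S(\tau_0)$. The operator $P\tau_1=\Pi\rho_n\Pi$ has the same spectrum as $\rho_n^{1/2}\Pi\rho_n^{1/2}$. The state $\tau_0$ has the same entropy as its marginal on the receiver's spins. Klein's inequality $S(\tau)\le-\mathrm{Tr}\,\tau\ln\sigma$, with $\sigma=\rho_n$ and $\sigma=\rho_B^{\otimes n}$ respectively, gives

$$PS(\tau_1)\le-\mathrm{Tr}[\Pi\rho_n\ln\rho_n],\qquad(1-P)S(\tau_0)\le-\mathrm{Tr}[(\mathbb 1-\Pi)\rho_n\ln\rho_B^{\otimes n}]. \tag{13}$$

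Substituting in Eq. (2), we find

$$\Delta_n\ge\mathrm{Tr}\big[\Pi\rho_n(\ln\rho_n-\ln\rho_B^{\otimes n})\big]-\ln2=\mathbb E\max\{D,0\}-\ln2. \tag{14}$$

In the expectation the $x_j$ are independent and equal 1 with probability $q_+$. The last equality follows by writing the logarithms as sums over the $n$ pairs and using Eq. (12).

Let $Y=\sum_jx_j-nq_+$, so that $D=nI+(g-mI)Y/(2Q)$. The binomial moments are $\mathbb EY^2=nQ$ and $\mathbb EY^4\le3(nQ)^2+nQ$. Hölder's inequality then gives

$$\mathbb E|Y|\ge\frac{(\mathbb EY^2)^{3/2}}{(\mathbb EY^4)^{1/2}}\ge\frac{nQ}{\sqrt{3nQ+1}}.$$

Since $Y$ has zero mean, $\mathbb E\max\{\pm Y,0\}=\frac12\mathbb E|Y|$. Hence

$$\Delta_n\ge n\min\{I,0\}+\frac{n\,|g-mI|}{4\sqrt{3nQ+1}}-\ln2. \tag{15}$$

It remains to show that $g\ne0$ whenever $I=0$ and $b\ne0$. The diagonal of $\rho$ is $(p_1,\,q_+-p_1,\,q_--p_1,\,p_1)$, so

$$g=m\,\frac{p_2\ln p_2-p_3\ln p_3}{p_2-p_3}-(q_+-2p_1)\ln q_++(q_--2p_1)\ln q_-. \tag{16}$$

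By partial fractions this is equivalent to

$$\frac gm=\int_0^\infty\left[\frac{s+2p_1}{(s+q_+)(s+q_-)}-\frac{s}{(s+p_2)(s+p_3)}\right]ds. \tag{17}$$

Put $(a_1,a_2,a_3)=(2p_1,p_2,p_3)$ and $d=p_2+p_3=1-a_1$. With $\mu=a_1a_2a_3$ and $\kappa=Q-a_1d-p_2p_3$, we have

$$\prod_{i=1}^3(s+a_i)-s(s+q_+)(s+q_-)=\mu-\kappa s. \tag{18}$$

Introduce three weights on $s>0$,

$$\omega_1=\frac1{\prod_i(s+a_i)},\qquad\omega_2=\frac{\omega_1}{s+d},\qquad\omega_3=\frac1{(s+p_2)(s+p_3)(s+q_+)(s+q_-)},$$

and their means $M_j=\int s\,\omega_j\,ds\big/\int\omega_j\,ds$. Eq. (17) becomes

$$\frac gm=(\mu-\kappa M_3)\int_0^\infty\omega_3\,ds. \tag{19}$$

We bound $M_3$ from below in three steps.

First we use $I=0$. Let $u(s)=\prod_i(s+a_i)/[s(s+q_+)(s+q_-)]$. Direct integration gives

$$\int_0^\infty\ln u\,ds=-\sum_ia_i\ln a_i-S(\rho_B)=-I-2p_1\ln2.$$

By Eq. (18), $\ln u\ge1-1/u=(\mu-\kappa s)\omega_1$. At $I=0$ we therefore have

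$$\kappa\int s\,\omega_1\,ds\ge\mu\int\omega_1\,ds+2p_1\ln2.$$

On the other hand, $p_2/(s+p_2)<1$ and $p_1\ge p_3$ give

$$\mu\int\omega_1\,ds<2p_1p_3\int_0^\infty\frac{ds}{(s+2p_3)(s+p_3)}=2p_1\ln2.$$

Together these yield

$$\kappa M_1>2\mu>0. \tag{20}$$

Next we compare $M_1$ with $M_2$. At $I=0$ we have $-\ln p_2\le S(\rho)=S(\rho_B)\le\ln2$. Thus $p_2\ge1/2$, and $d\ge a_i$ for all $i$. The function

$$h(s)=\sum_i\frac{(d-a_i)s}{s+a_i}=\sum_i\frac{s(s+d)}{s+a_i}-3s$$

is therefore increasing. Let $\langle\cdot\rangle$ denote the normalized average with weight $\omega_2$. The identities $\int(s\omega_1)'ds=0$ and $\int(s^2\omega_1)'ds=0$ read

$$\langle h\rangle=d-2M_2,\qquad\langle sh\rangle=2dM_2-\langle s^2\rangle.$$

Two increasing functions have nonnegative covariance, so $\langle sh\rangle\ge M_2\langle h\rangle$. This means $\langle s^2\rangle\le dM_2+2M_2^2$, and hence

$$M_1=\frac{\langle s^2\rangle+dM_2}{M_2+d}\le2M_2. \tag{21}$$

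Finally, $\kappa>0$ implies $Q>a_1d$. The ratio $\omega_3/\omega_2=(s^2+s+a_1d)/(s^2+s+Q)$ is then increasing, and the same covariance inequality gives $M_3\ge M_2$.

Combining the three steps, $\kappa M_3\ge\kappa M_1/2>\mu$. By Eq. (19), $g/m<0$, so $g\neq0$.

At $T=T_c$ the right side of Eq. (15) is thus positive for large $n$. Since $Q\le1/4$, any $n\ge\max\{4,8/g^2\}$ is enough. For such a fixed $n$ the bound is continuous in $T$, while Eq. (10) gives $\chi_1=1$ for all $T\ge T_c$. Consequently, for every $J\ne0$, every $\beta_0$ and every $b\ne0$ there is a $\delta>0$ such that

$$\chi_1=1<\chi_n\qquad\text{for }T_c\le T<T_c+\delta. \tag{22}$$

The condition $I>0$ is therefore not necessary for valid dense coding, in either the AFM or the FM case. By continuity in the state, the effect survives a small mean field $B_z$. For $b=0$ we have $g=m=0$, and Eq. (15) gives no gain.

As an example, take $J=-1$, $\beta_0=0$ and $b=\sqrt3$. The eigenvalues of $\rho$ are proportional to $(1,1,\xi,\xi^{-3})$ with $\xi=e^{1/2T}$. Eqs. (4) and (5) give $I\approx-0.0056$ at $\xi=23$ and $I\approx0.0012$ at $\xi=24$, so $I$ has a zero in between. Eq. (16) can be rearranged as

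$$-g=(q_--2p_1)\ln\frac{q_+}{q_-}-m\ln\frac{p_2}{q_+}-\frac bR\,p_3\ln\frac{p_2}{p_3}.$$

Throughout $23\le\xi\le24$ this exceeds $0.0216\times2.17-0.8\ln1.026-10^{-4}>0.026$, and $Q<0.092$. At the zero of $I$, Eq. (15) gives $\Delta_{4000}>0.78-\ln2>0$, although $\Delta_1=0$.

For the complementary rank-two state this says $E_P(\rho_{BE}^{\otimes4000})<4000\,E_P(\rho_{BE})$. We thus also obtain an analytic proof of the nonadditivity of $E_P$ with an explicit number of copies.

## V. Optimal dense coding at low temperature

We now bound $\Delta_n$ from above for all $n$. Second-order Rényi quantities have been used to bound $E_P$ [18], and additivity of the Rényi-2 version of $E_P$ is known for depolarizing families [19]. Here we use a Rényi-2 entropy conditioned on the purifying system, which makes the bound tight for the von Neumann entropy.

Define a Hermitian operator $\Omega$ of unit trace on two copies of the sender's spin by

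$$\mathrm{Tr}[\Omega(X\otimes X')]=\mathrm{Tr}[\rho^{1/2}X\rho^{1/2}X'], \tag{23}$$

where $X$ and $X'$ are arbitrary operators on $A$.

Purify $\rho_n$ as $|\Psi\rangle=\sum_k\rho_n^{1/2}|k\rangle\otimes|k\rangle_E$. Then $\rho_E=\rho_n^{\mathsf T}$, where $\mathsf T$ denotes transposition. For any operator $X$ on the sender's $n$ spins,

$$\mathrm{Tr}_{A^nB^n}\big[X|\Psi\rangle\langle\Psi|\big]=(\rho_n^{1/2}X\rho_n^{1/2})^{\mathsf T}.$$

Let $\Lambda$ be any channel on these spins, with output $V$ and complementary output $W$. Put $X_{ij}=\Lambda^{c\dagger}(|i\rangle\langle j|)$. The state of $WE$ is

$$\sigma=\sum_{ij}|i\rangle\langle j|\otimes(\rho_n^{1/2}X_{ji}\rho_n^{1/2})^{\mathsf T}.$$

The sandwiched Rényi divergence is nondecreasing in its order [20]. In particular, for a state $\sigma$ and a positive definite $\tau$,

$$\mathrm{Tr}\,\sigma(\ln\sigma-\ln\tau)\le\ln\mathrm{Tr}\big[(\tau^{-1/4}\sigma\tau^{-1/4})^2\big].$$

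Taking $\tau=\mathbb 1\otimes\rho_E$ gives

$$S(E)-S(WE)\le\ln\sum_{ij}\mathrm{Tr}\big[\rho_n^{1/2}X_{ij}\rho_n^{1/2}X_{ji}\big]=\ln\mathrm{Tr}\big[\Omega^{\otimes n}G\big], \tag{24}$$

where $G=\sum_{ij}X_{ij}\otimes X_{ji}$.

The operator $G$ is the image of the swap operator on two copies of $W$ under the unital positive map $\Lambda^{c\dagger}\otimes\Lambda^{c\dagger}$. Hence $-\mathbb 1\le G\le\mathbb 1$, and $\mathrm{Tr}[\Omega^{\otimes n}G]\le\|\Omega\|_1^n$ in the trace norm. Since $S(E)=nS(\rho)$ and $S(WE)=S(VB^n)$, we obtain

$$\chi_U\le\chi_\infty\le\chi_U+\log_2\|\Omega\|_1. \tag{25}$$

So far only the full rank of $\rho$ has been used. In particular, $\chi_\infty=\chi_U$ for any such state with $\Omega\ge0$.

To evaluate $\Omega$ for the thermal state, write $\rho^{1/2}=\sum_{ij}|i\rangle\langle j|\otimes r_{ij}$. Eq. (23) gives $\langle jl|\Omega|ik\rangle=\mathrm{Tr}[r_{li}r_{jk}]$. From Sec. II,

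$$r_{11}=\sqrt{p_1}\,|1\rangle\langle1|+\alpha_+|0\rangle\langle0|,\qquad r_{00}=\alpha_-|1\rangle\langle1|+\sqrt{p_1}\,|0\rangle\langle0|,\qquad r_{10}=r_{01}^\dagger=z|0\rangle\langle1|,$$

where $\alpha_\pm>0$ and

$$\alpha_++\alpha_-=\sqrt{p_2}+\sqrt{p_3},\qquad|z|^2=\frac{J^2(1+\beta_0^2)}{4R^2}\big(\sqrt{p_2}-\sqrt{p_3}\big)^2.$$

The only nonzero off-diagonal elements of $\Omega$ connect $|10\rangle$ and $|01\rangle$. Its four eigenvalues are

$$p_1+\alpha_\pm^2,\qquad|z|^2\pm\sqrt{p_1}\big(\sqrt{p_2}+\sqrt{p_3}\big). \tag{26}$$

Using Eq. (4) in the condition $\Omega\ge0$, we conclude that

$$\chi_\infty=1+\frac I{\ln2}\qquad\text{whenever}\qquad\frac{J^2(1+\beta_0^2)}{R^2}\,e^{J/4T}\sinh\frac R{4T}\tanh\frac R{4T}\ge2. \tag{27}$$

Because $R\ge|J|$, the left side of this condition increases from zero with $1/T$. It is unbounded when $J+R>0$, and the condition then defines an interval $0<T\le T_0$. The only exception is the FM case with $\beta_0=b=0$, where $\rho$ is separable and $\chi_\infty=1$ at all temperatures.

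The temperature $T_0$ increases with the spin-orbit coupling $|\beta_0|$. For equal $|J|$, it is higher for AFM than for FM coupling. In the AFM case with $\beta_0=b=0$, $\rho$ is a Werner state and

$$T_0=\frac{J}{2\ln(3+2\sqrt3)}\approx0.268J, \tag{28}$$

while $I$ vanishes at $T\approx0.392J$. Unitary encoding thus attains the ultimate capacity of every two-qubit Werner state with singlet weight at least $(2+\sqrt3)/4\approx0.933$.

## VI. Conclusions

We have studied dense coding between two coupled electronic spins with no restriction on the sender's operations. For pair-by-pair encoding, the capacity is given by Eq. (10) for every state with a qubit sender. Collective encoding cannot improve on it under the low-temperature condition (27). Near the critical temperature it does improve on it for every nonzero nuclear field difference, and dense coding remains valid where all pair-by-pair encodings fail, Eq. (22).

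The underlying inequality (6) has the form known for an optical beam splitter [21,22], and splitting a system into equal parts is a familiar device in that setting [23]. The new point is that the inequality holds for every channel with a qubit input.

The gain guaranteed by Eq. (15) is small, and we do not claim that the protocol or its block length is optimal. The exact value of $\chi_\infty$ at intermediate temperatures remains open, as does the possibility of activation at $b=0$. The swap operation, also studied in Ref. [4], has not been reconsidered here.
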